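# Brownian motion with dependent components in any dimension: recovering the diffusion tensor from turning angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turning angles are used to measure the anisotropy of random motion without fixing a frame of reference. This use presupposes that different diffusion tensors give different angle statistics. We determine in which dimensions this is true, for Brownian and fractional Brownian motion with dependent components. The distribution of one turning angle always determines the dimension $d$ and the Hurst exponent. It determines every diffusion tensor, up to rotation and scale, if and only if $d$ is odd or $d\le 6$. In any dimension, one eigenvalue of odd multiplicity is enough for uniqueness. For every even $d\ge 8$ we construct two tensors of different shapes with exactly the same turning angle distribution. The joint distribution of two consecutive angles removes the ambiguity in all cases. For planar motion, we also express the Hurst exponent and the anisotropy through the averages of two bounded functions of the angle.

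---

**A diffusing particle often moves more easily in some directions than in others. If these directions vary between recorded trajectories, averaged covariances can hide the anisotropy, while the angles between successive steps retain a trace of it. This article asks whether that trace is complete. In three dimensions it is: the distribution of one angle fixes both ratios of the principal diffusivities, as well as the memory of the motion. For signals with eight components this can fail. Recording two successive angles is sufficient for any number of components.**

## I. Introduction

The distribution of directional changes is an established probe of random trajectories [1]. It has been applied, for example, to membrane proteins [2] and to turbulent flows [3]. Balcerek et al. [4] studied it for planar Brownian motion (BM) with correlated components. They expressed the density as a convolution integral and fitted it to data to estimate the correlation. A later study [5] treated planar fractional Brownian motion (FBM). It estimated anisotropies in living cells from simulated look-up tables, with the Hurst exponent taken from the mean square displacement.

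The cosine of a turning angle is also the uncentered sample correlation of two Gaussian vectors, so the subject overlaps with that of Yule's nonsense correlation. There, Ernst, Rogers and Zhou [6] exploited the rotational invariance of a pair of Gaussian paths. Pillai [7] recently reduced the law of the correlation, for a general common covariance, to the law of a ratio of two independent quadratic forms. This gives exact integral formulas for the density, including the case of correlated pairs.

These formulas solve the forward problem, from the tensor to the angles. Estimation also needs the converse, and we are not aware of such a result beyond the plane. The difficulty is classical: a ratio of two independent copies of a positive variable need not determine the variable up to scale, even when the ratio is that of two gamma variables [8, 9]. The ratio retains only the modulus of a Mellin transform, so its inversion is a phase retrieval problem [10, 11].

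This article solves the inverse problem for BM and FBM in every dimension. Section II defines the model and states the results. Section III identifies the information carried by one angle and gives an explicit inversion in the plane. Section IV proves uniqueness and constructs the exceptions. Section V treats two consecutive angles.

## II. Correlated FBM model

Let $d\ge2$, $0<H<1$, and let $\Sigma$ be a positive definite $d\times d$ matrix, which we call the diffusion tensor. Consider

$$
\mathbf R(t)=\Sigma^{1/2}\,[W_1(t),\dots,W_d(t)]^T,
$$

where the $W_j$ are independent standard FBMs with Hurst exponent $H$. The steps $X_k=\mathbf R(k+1)-\mathbf R(k)$ are centered Gaussian vectors with

$$
\langle X_jX_k^T\rangle=\gamma(j-k)\,\Sigma,\qquad 
\gamma(h)=\tfrac12\left(|h+1|^{2H}-2|h|^{2H}+|h-1|^{2H}\right). \tag{1}
$$

The turning angle $\phi_k\in[0,\pi]$ is the angle between $X_{k-1}$ and $X_k$. The model of Ref. [4] is $d=2$, $H=1/2$.

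Turning angles do not change when a trajectory is rotated, reflected or rescaled. We therefore say that two tensors have the same *shape* if their eigenvalues, counted with multiplicity, agree up to a common factor. A distribution *determines* a parameter if every model $(\tilde d,\tilde H,\tilde\Sigma)$ producing that distribution has the same value of the parameter.

**Theorem.**

1. *The distribution of $\phi_1$ determines $d$ and $H$. It also determines the shape of $\Sigma$ if some eigenvalue of $\Sigma$ has odd multiplicity, or if $d\le6$.*
2. *For every even $d\ge8$ there are two tensors of different shapes that give the same distribution of $\phi_1$ for each $H$.*
3. *The joint distribution of $(\phi_1,\phi_2)$ always determines $d$, $H$ and the shape of $\Sigma$.*

In odd dimension some multiplicity must be odd. Hence one angle suffices for all tensors exactly when $d$ is odd or $d\le6$.

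Throughout, $\lambda_1>\dots>\lambda_n$ are the distinct eigenvalues of $\Sigma$, with multiplicities $m_1,\dots,m_n$, and

$$
x_j=\log\lambda_j,\qquad N=d/2,\qquad \beta=d/4 .
$$

Unless stated otherwise we normalize $\det\Sigma=1$, so that $\sum_jm_jx_j=0$. A tilde marks quantities belonging to a second model.

## III. Properties of the correlated FBM

### A. Moments of the step length

Let $X\sim\mathcal N(0,\Sigma)$ and $Q=|X|^2/2$. Then $Q$ is distributed as a gamma variable of shape $N$ times an independent factor $U^T\Sigma U$, with $U$ uniform on the unit sphere. Thus

$$
\langle e^{-uQ}\rangle=\prod_j(1+\lambda_ju)^{-m_j/2},\qquad 
\langle Q^s\rangle=\frac{\Gamma(N+s)}{\Gamma(N)}P(s),\qquad P(s)=\langle (U^T\Sigma U)^s\rangle . \tag{2}
$$

The moment formula holds for $\operatorname{Re}s>-N$, and the moment is infinite for real $s\le-N$. The function $P$ is a Dirichlet average in the sense of Carlson [12]. It is entire and positive on the real axis, and $P(0)=1$.

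For $|\operatorname{Re}s|<\beta$, the substitution $u=e^{-y}$ gives

$$
\begin{aligned}
L(s)&\equiv\int_{-\infty}^{\infty}e^{sy}\prod_j\Big(2\cosh\frac{y-x_j}{2}\Big)^{-m_j/2}dy
=\int_0^\infty u^{\beta-s-1}\langle e^{-uQ}\rangle\,du\\
&=\frac{\Gamma(\beta-s)\Gamma(\beta+s)}{\Gamma(N)}\,P(s-\beta).
\end{aligned}\tag{3}
$$

Hence $L$ is meromorphic in the whole plane. Replacing $\Sigma$ by $\Sigma^{-1}$ changes $L(s)$ into $L(-s)$. The function $P^*$ belonging to $\Sigma^{-1}$ is therefore $P^*(s)=P(-N-s)$, which is Euler's transformation [12].

The central quantity below is the entire function

$$
J(s)=P(s)P(-s), \tag{4}
$$

which depends only on the shape of $\Sigma$. We will use two facts.

**(a)** *For given $d$, the numbers $P(kN)$, $k=0,1,2,\dots$, determine the eigenvalues.* They are the moments of the bounded variable $(U^T\Sigma U)^N$, so they fix its law. This fixes the law of $Q$, and the Laplace transform in eq. (2) gives the eigenvalues and their multiplicities.

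**(b)** *If $\Sigma$ and $\Sigma^{-1}$ have the same function $J$, they have the same shape.* Indeed, $P(s)P(-s)=P^*(s)P^*(-s)$ can be rewritten as $P(s)P^*(s-N)=P^*(s)P(s-N)$. Thus $P/P^*$ has period $N$ on the real axis. It equals one at the origin, so (a) applies.

### B. Polar representation

Let $X,X'$ be independent $\mathcal N(0,\Sigma)$ vectors, and let $S$ be the area of the parallelogram they span. Following Ref. [7], with a different radial variable, we write

$$
\begin{bmatrix}|X|^2&X\cdot X'\\X\cdot X'&|X'|^2\end{bmatrix}
=S\begin{bmatrix}\cosh r+\sinh r\cos\psi&\sinh r\sin\psi\\ \sinh r\sin\psi&\cosh r-\sinh r\cos\psi\end{bmatrix}. \tag{5}
$$

Almost surely $S>0$ and $r>0$. The rotation

$$
(X,X')\mapsto(X\cos\alpha+X'\sin\alpha,\;-X\sin\alpha+X'\cos\alpha) \tag{6}
$$

preserves the law of the pair, leaves $S$ and $r$ unchanged, and shifts $\psi$ by $-2\alpha$. Hence $\psi$ is uniform and independent of $(S,r)$.

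For $p\ge0$, define the finite measure $\mu_p(E)=\langle S^p\,\mathbf 1_{r\in E}\rangle$. In particular, $\mu_0$ is the law of $r$. We also introduce

$$
V=\frac{S}{|X|^2}=\frac1{\cosh r+\sinh r\cos\psi},\qquad Z=\frac{|X|^2}{|X'|^2},
$$

both of which are functions of $(r,\psi)$. Averaging over $\psi$ gives $\langle V\rangle=1$.

**(c)** *The law of $Z$ determines $\mu_0$.* We have $(Z-1)/(Z+1)=\tanh r\cos\psi$. The even moments of this variable give all moments of the bounded variable $\tanh^2r$. An explicit inversion is given in Ref. [7].

**(d)** *If the averages $\langle S^pV^\nu\rangle$ are finite for $\nu$ in an open interval, they determine $\mu_p$.* By uniqueness of the Mellin transform, they determine the $S^p$-weighted law of $\xi=-\log V$. Given $r$, this variable has density

$$
\frac{e^{\xi/2}}{\pi\sqrt{2(\cosh r-\cosh\xi)}},\qquad|\xi|<r .
$$

We therefore know $\int_{\cosh r>y}(\cosh r-y)^{-1/2}\mu_p(dr)$ for almost every $y>1$. Integrating it against $(y-y_0)^{-1/2}$ over $y>y_0$ yields $\pi\mu_p\{\cosh r>y_0\}$ for every $y_0\ge1$.

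### C. Turning angles

For $0<\theta<\pi$, let $\phi(\theta)$ be the angle between $X$ and $Y=X\cos\theta+X'\sin\theta$. By eq. (1), $\phi_1$ is distributed as $\phi(\theta_H)$, where $\cos\theta_H=\gamma(1)=2^{2H-1}-1$.

For $0\le p<\nu<p+d$, define

$$
f_{\nu,p}(\phi)=\sin^{\nu+p}\phi\int_0^\infty\frac{t^{\nu-p-1}\,dt}{(1+2t\cos\phi+t^2)^\nu},\qquad 0<\phi<\pi .
$$

Since $|X||Y|\sin\phi(\theta)=S\sin\theta$, rescaling $t$ by $|Y|/|X|$ shows that

$$
|X|^{2p}f_{\nu,p}(\phi(\theta))=\int_0^\infty\frac{(S\sin\theta)^{\nu+p}}{|Y+tX|^{2\nu}}\,t^{\nu-p-1}\,dt .
$$

By the invariance under (6), the pair $(S,|Y+tX|^2)$ has the same law as $(S,(1+2t\cos\theta+t^2)|X|^2)$. Tonelli's theorem then gives

$$
\big\langle|X|^{2p}f_{\nu,p}(\phi(\theta))\big\rangle=f_{\nu,p}(\theta)\,\langle S^pV^\nu\rangle . \tag{7}
$$

Both sides are finite, because $S^pV^\nu\le|X|^{p-\nu}|X'|^{p+\nu}$ and $\nu-p<d$. In eq. (7) the memory enters only the first factor on the right, and the tensor only the second. The identity is an instance of the mean value property of Laplace eigenfunctions in the hyperbolic plane [13].

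Since $f_{1,0}(\phi)=\phi$ and $\langle V\rangle=1$, we obtain

$$
\langle\phi_1\rangle=\arccos\left(2^{2H-1}-1\right) \tag{8}
$$

for every $d$ and $\Sigma$. For isotropic $\Sigma$, this is Harley's identity for the sample correlation coefficient [14].

The distribution of $\phi_1$ thus determines $H$. By eq. (7) with $p=0$ and $0<\nu<2$, together with (d), it then determines $\mu_0$. Conversely, $H$ and $\mu_0$ determine the distribution of $\phi_1$, since $\phi(\theta)$ is a function of $(\theta,r,\psi)$.

By (c), knowing $\mu_0$ is equivalent to knowing the law of $Z$. For real $s$, the moment $\langle Z^s\rangle$ is finite exactly when $|s|<N$, and then

$$
\langle Z^s\rangle=\frac{\Gamma(N+s)\Gamma(N-s)}{\Gamma(N)^2}\,J(s).
$$

We arrive at the following criterion.

**(e)** *Two models have the same distribution of $\phi_1$ if and only if $d=\tilde d$, $H=\tilde H$ and $J=\tilde J$.*

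### D. Example: Motion in the plane

For $d=2$, the shape is described by one number. In terms of the diffusivities $D_1,D_2$ and the correlation $\rho$ of Ref. [4], it is

$$
\Lambda=\frac{\operatorname{tr}\Sigma}{2\sqrt{\det\Sigma}}=\frac{D_1+D_2}{2\sqrt{D_1D_2(1-\rho^2)}}\ge1 .
$$

Write $X=\Sigma^{1/2}\zeta$ with $\zeta$ standard Gaussian. As $\Sigma^{1/2}$ preserves areas, $S=|\zeta||g|$ for a standard normal variable $g$ independent of $\zeta$. Hence $V=|g|/(|\zeta|\,U^T\Sigma U)$ with $U=\zeta/|\zeta|$, and

$$
\langle V^{1/2}\rangle=\pi^{-1/2}\,\Gamma(3/4)^2\,P(-1/2).
$$

By Gauss's formula, $1/P(-1/2)$ is the arithmetic–geometric mean (AGM) of the square roots of the two eigenvalues. Their geometric mean is $1$ and their arithmetic mean is $\sqrt{(1+\Lambda)/2}$.

The substitution $t=\tan^2(\alpha/2)$ gives $f_{1/2,0}=2k$, where

$$
k(\phi)=\sqrt{\sin\phi}\;K\big(\sin(\phi/2)\big)
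$$

and $K$ is the complete elliptic integral of the first kind as a function of its modulus. Equations (7) and (8) now give

$$
H=\frac{1+\log_2(1+\cos\langle\phi_1\rangle)}2,\qquad
\operatorname{AGM}\left(1,\sqrt{\frac{1+\Lambda}2}\right)=\frac{\Gamma(3/4)^2}{\sqrt\pi}\,\frac{k(\langle\phi_1\rangle)}{\langle k(\phi_1)\rangle}. \tag{9}
$$

The AGM is strictly increasing in $\Lambda$, and $k$ is bounded. Thus two averages of bounded functions determine $H$ and $\Lambda$, with no need for simulated tables. The parameters $D_1,D_2,\rho$ affect the angles only through $\Lambda$.

## IV. Recovering the shape from one turning angle

By (e), it remains to decide when $J$ determines the shape. We first split $L$ into contributions of the individual eigenvalues. This can be done in two ways, which differ exactly at the eigenvalues of odd multiplicity. Comparing the two splittings will supply the missing phase information.

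### A. Loop integrals

On the strips $0<\pm\operatorname{Im}z<2\pi$, define, with principal powers,

$$
\Psi_\pm(z)=\prod_j\Big(2\sinh\frac{z-x_j}2\Big)^{-m_j/2},\qquad\omega_\pm=e^{sz}\Psi_\pm(z)\,dz .
$$

Both functions are $O(e^{-\beta|\operatorname{Re}z|})$ at the ends of their strips. Since $\sinh(y\pm i\pi/2)=\pm i\cosh y$, we have

$$
L^\pm(s)\equiv\int_{\mathbb R\pm i\pi}\omega_\pm=e^{\pm i\pi(s-\beta)}L(s). \tag{10}
$$

Put

$$
\epsilon_0=1,\qquad \epsilon_j=(-1)^{m_1+\dots+m_j},\qquad \epsilon=\epsilon_n=(-1)^d,\qquad \eta_j=\epsilon_j-\epsilon_{j-1}.
$$

Thus $\eta_j\neq0$ exactly when $m_j$ is odd. Choose real points $y_0>x_1>y_1>\dots>x_n>y_n$. On the component of $\mathbb R\setminus\{x_1,\dots,x_n\}$ containing $y_j$, the boundary values satisfy $\Psi_+=\epsilon_j\Psi_-$. Define

$$
F_j^\pm(s)=\epsilon_j\int_{-\infty}^{y_j}\omega_\pm+\int_{y_j}^{y_{j-1}}\omega_\mp+\epsilon_{j-1}\int_{y_{j-1}}^{-\infty}\omega_\pm , \tag{11}
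$$

where each form is integrated within its own strip. Define $G_j^\pm(s)$ by the same formula with $+\infty$ in place of $-\infty$. The signs ensure that the three integrands form one analytic branch along a loop around $x_j$.

The functions $F_j^\pm$ are holomorphic for $\operatorname{Re}s>-\beta$, and the $G_j^\pm$ for $\operatorname{Re}s<\beta$. In the common strip,

$$
F_j^\pm-G_j^\pm=\eta_jL^\pm,\qquad
\sum_jF_j^\pm=L^\mp-L^\pm,\qquad
\sum_jG_j^\pm=L^\mp-\epsilon L^\pm . \tag{12}
$$

The first identity follows by subtraction. For the second, sum eq. (11) over $j$. The outer integrals telescope, and we use $\epsilon\omega_\pm=\omega_\mp$ on $(-\infty,y_n)$ and $\omega_+=\omega_-$ on $(y_0,\infty)$. The third identity follows from the first two. Because $L$ is meromorphic, the first identity also continues all these functions meromorphically to the plane.

Next we bound their growth. Choose $0<\delta<\pi/8$ so that $(x_1-x_n)\tan2\delta<\pi$ for both tensors being compared. Let

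$$
T=\{s:\operatorname{Re}(se^{-i\delta})\ge0\}\cup\{s:\operatorname{Re}(se^{-2i\delta})\ge0\},
$$

and let $T^*$ be its complex conjugate. These are closed sectors of opening $\pi+\delta$. Positive real translations map each of them into itself.

Call a function *tame* on a closed sector if it is holomorphic there and bounded by a polynomial in $|s|$. We claim that the following functions are tame.

| Function | Sector | Ray used in the proof ($t>0$, $\alpha=\delta$ or $2\delta$) |
|---|---|---|
| $e^{-sx_j}F_j^+(s)$ | $T$ | $x_j-te^{-i\alpha}$ |
| $e^{-sx_j}F_j^-(s)$ | $T^*$ | $x_j-te^{i\alpha}$ |
| $e^{-sx_j}G_j^-(s)$ | $-T$ | $x_j+te^{-i\alpha}$ |
| $e^{-sx_j}G_j^+(s)$ | $-T^*$ | $x_j+te^{i\alpha}$ |

Consider the first row. The function $\Psi_+$ extends to the quadrant $\operatorname{Re}z<x_n$, $\operatorname{Im}z>0$, as a constant times $e^{\beta z}\prod_k(1-e^{z-x_k})^{-m_k/2}$. By the choice of $\delta$, the ray stays in the upper strip until it enters this quadrant. For real $s>0$, Cauchy's theorem therefore moves the loop onto the two sides of the ray, joined by a small circle around $x_j$.

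The new integral is holomorphic for $\operatorname{Re}(se^{-i\alpha})>-\beta\cos\alpha$, so it represents $F_j^+$ there. If $\operatorname{Re}(se^{-i\alpha})\ge0$, then $|e^{s(z-x_j)}|\le1$ on the ray. Taking the radius of the circle proportional to $(1+|s|)^{-1}$ gives

$$
|e^{-sx_j}F_j^+(s)|\le C(1+|s|)^{m_j/2}.
$$

The two values of $\alpha$ cover $T$. The same argument, with the listed rays, proves the other rows.

Near $x_j$, the branch of $\Psi_\pm$ on the loop is $(z-x_j)^{-m_j/2}$ times a nonvanishing holomorphic function. Watson's lemma for loop integrals [15] says that the leading asymptotic term is obtained by freezing this function at $x_j$ and applying Hankel's formula. Since $1/\Gamma(m_j/2)\ne0$, we get

$$
|F_j^\pm(s)|\sim C_j\,e^{sx_j}|s|^{m_j/2-1}\quad(s\to+\infty),\qquad
|G_j^\pm(s)|\sim C_j\,e^{sx_j}|s|^{m_j/2-1}\quad(s\to-\infty), \tag{13}
$$

along the real axis, with $C_j>0$.

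### B. Separation of exponentials

The next fact is a form of Watson's uniqueness theorem [16]. It is the reason for using sectors wider than a half-plane.

**(f)** *Let $g_1,\dots,g_k$ be tame on a sector, with any vertex, of opening strictly between $\pi$ and $2\pi$. Let $\chi_1,\dots,\chi_k$ be distinct complex numbers. If $\sum_lg_l(s)e^{\chi_ls}=0$ on the sector, then every $g_l$ vanishes.*

To prove this, translate and rotate the sector to $|\arg s|\le a\pi/2$, with $1<a<2$. Discard the $g_l$ that vanish identically, and suppose that some remain. Choose an interior ray on which the numbers $\operatorname{Re}(\chi_ls)$ are distinct. The coefficient $g$ of the dominant exponential is then $O(e^{-c|s|})$ on this ray, for some $c>0$.

For a large integer $M$, the function $f(z)=g(z^a)/(1+z)^M$ is bounded for $\operatorname{Re}z\ge0$. It is $O(e^{-c|z|^a})$ along an interior ray. For each $b>0$, the function $e^{bz}f(z)$ is thus of exponential type and is bounded on this ray and on the imaginary axis.

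The ray divides the half-plane into two sectors of opening less than $\pi$. By the Phragmén–Lindelöf principle [17], $e^{bz}f(z)$ is bounded in both. Being bounded in the half-plane, it satisfies

$$
|e^{bz}f(z)|\le\sup_{y\in\mathbb R}|f(iy)|.
$$

Letting $b\to\infty$ gives $f=0$, a contradiction.

### C. An eigenvalue of odd multiplicity

Suppose that $d=\tilde d$, $J=\tilde J$, and that some $m_j$ is odd. Call an expression *invariant* if it is the same for $\Sigma$ and $\tilde\Sigma$. By eq. (3), the product $L(\beta+s)L(\beta-s)$ is invariant.

*First separation.* By eqs. (10) and (12), the sum

$$
\sum_{j,k}F_j^+(\beta+s)\,G_k^-(\beta-s)
$$

equals $L(\beta+s)L(\beta-s)$ times a factor depending only on $s$ and $d$. It is therefore invariant. On the sector $\beta+T$, its $(j,k)$ term is $e^{(x_j-x_k)s}$ times a tame function. By (f), the partial sum over $x_j-x_k=\chi$ is invariant for each $\chi$. Multiplying by $e^{t\chi}$ and summing over $\chi$, we find that

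$$
\Big[\sum_je^{tx_j}F_j^+(\beta+s)\Big]\Big[\sum_ke^{-tx_k}G_k^-(\beta-s)\Big] \tag{14}
$$

is invariant for every $t\in\mathbb C$. This identity extends meromorphically to all $s$.

*Changing the loops.* Define

$$
A(t)=\sum_je^{tx_j}G_j^+(\beta+s),\qquad
B(t)=\sum_ke^{-tx_k}F_k^-(\beta-s),\qquad
a(t)=\sum_j\eta_je^{tx_j},
$$

where the dependence of $A$ and $B$ on $s$ is suppressed. By assumption, $a\not\equiv0$. With $w=e^{-2\pi is}$, eqs. (10) and (12) give

$$
A(0)=(w-\epsilon)L^+(\beta+s),\qquad B(0)=(w-1)L^-(\beta-s).
$$

The two brackets in eq. (14) equal $A(t)+a(t)L^+(\beta+s)$ and $B(t)-a(-t)L^-(\beta-s)$. After multiplication by $(w-\epsilon)(w-1)$, we see that

$$
\big[(w-\epsilon)A(t)+a(t)A(0)\big]\big[(w-1)B(t)-a(-t)B(0)\big] \tag{15}
$$

is invariant.

*Second separation.* For fixed $t$, eq. (15) is a linear combination, with coefficients independent of $s$, of the terms

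$$
w^l\,G_j^+(\beta+s)F_k^-(\beta-s),\qquad l=0,1,2 .
$$

On the sector $-\beta-T^*$, such a term is $e^{(x_j-x_k-2\pi il)s}$ times a tame function. By (f), the part with given $l$ and given $x_j-x_k=\chi$ is invariant. Multiply this part by $(v/w)^le^{\tau\chi}$, sum over $l$ and $\chi$, and put $u=t+\tau$. It follows that

$$
\big[(v-\epsilon)A(u)+a(u-\tau)A(\tau)\big]\big[(v-1)B(u)-a(\tau-u)B(\tau)\big] \tag{16}
$$

is invariant for all $v,u,\tau\in\mathbb C$.

*Comparing the factors.* Fix a real $s$ so negative that no coefficient of $A,B,\tilde A,\tilde B$ vanishes. This is possible by eq. (13). Equation (16) is a quadratic polynomial in $v$ over the field of meromorphic functions of $(u,\tau)$. The root of its first factor must be one of the two roots for $\tilde\Sigma$. Hence one of the following holds identically:

$$
\frac{a(u-\tau)A(\tau)}{A(u)}=\frac{\tilde a(u-\tau)\tilde A(\tau)}{\tilde A(u)}
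\qquad\text{or}\qquad
\frac{a(u-\tau)A(\tau)}{A(u)}=\epsilon-1-\frac{\tilde a(\tau-u)\tilde B(\tau)}{\tilde B(u)} . \tag{17}
$$

We use a consequence of Hadamard's factorization theorem [17]: two entire functions of order at most one with the same zeros and multiplicities differ by a factor $Ce^{\kappa u}$. In particular, an exponential sum with at least two terms has a zero.

We first check that $\tilde a\not\equiv0$. For odd $d$ this is automatic. For even $d$, the presence of an odd multiplicity forces $n\ge2$, so $A$ has a zero. The left side of eq. (17) then has a pole in $u$ for suitable $\tau$. This would be impossible if $\tilde a\equiv0$.

Now choose $\tau$ outside a countable set, so that no numerator in eq. (17) vanishes at a zero of its denominator. Comparing poles in $u$ shows that $A$ has the same zeros, with multiplicities, as $\tilde A$ or as $\tilde B$. Therefore

$$
\tilde A(u)=Ce^{\kappa u}A(u)\qquad\text{or}\qquad\tilde B(u)=Ce^{\kappa u}A(u).
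$$

Distinct exponentials are linearly independent, so $\tilde n=n$. At least one of the two alternatives holds along a sequence $s\to-\infty$.

In the first alternative, $\tilde x_j=x_j+\kappa$, and the ratio $\tilde G_j^+(\beta+s)/G_j^+(\beta+s)$ does not depend on $j$. By eq. (13), its modulus is asymptotic to a positive constant times $e^{\kappa s}|s|^{(\tilde m_j-m_j)/2}$. Hence $\tilde m_j-m_j$ does not depend on $j$. Both sets of multiplicities sum to $d$, so $\tilde m_j=m_j$, and the shapes agree.

In the second alternative, $-\tilde x_{n+1-j}=x_j+\kappa$. The same comparison, applied to $\tilde F_{n+1-j}^-(\beta-s)/G_j^+(\beta+s)$, gives $\tilde m_{n+1-j}=m_j$. Thus $\tilde\Sigma$ has the shape of $\Sigma^{-1}$. Since $J=\tilde J$, fact (b) shows that this is also the shape of $\Sigma$.

### D. Even multiplicities in dimensions two, four and six

Suppose all the $m_j$ are even. The Laplace transform in eq. (2) is then rational. Its partial fraction expansion writes the density of $Q$ as a linear combination of gamma densities with scales $\lambda_j$ and integer shapes up to $m_j/2$. Consequently,

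$$
h(s)\equiv\frac{\langle Q^s\rangle}{\Gamma(1+s)}=\sum_jp_j(s)\lambda_j^s, \tag{18}
$$

where $p_j$ is a nonzero polynomial of degree $m_j/2-1$. For given $d$, knowing $J$ is equivalent to knowing

$$
h(s)h(-s)=\sum_{j,k}p_j(s)p_k(-s)\,e^{(x_j-x_k)s}. \tag{19}
$$

Let $d\le6$ and $J=\tilde J$. By the previous subsection, we may assume that both tensors have only even multiplicities, so that $n,\tilde n\le3$. The positive exponents present in eq. (19) are as follows.

- For $n=1$ there are none.
- For $n=2$ there is exactly one, $x_1-x_2$. The multiplicities are $(2,2)$ if $d=4$, and $(2,4)$ or $(4,2)$ if $d=6$.
- For $n=3$, all multiplicities equal two, and $p_j=\prod_{k\ne j}(1-\lambda_k/\lambda_j)^{-1}$ has sign $(-1)^{j-1}$. The products $p_1p_2$ and $p_2p_3$ are both negative and cannot cancel. The exponents are the gaps $x_1-x_2$ and $x_2-x_3$, which may coincide, and their sum.

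Thus $J$ determines $n$ and the gaps up to their order. In each case $\tilde\Sigma$ has the shape of $\Sigma$ or of $\Sigma^{-1}$. Fact (b) completes the proof of part 1 of the Theorem.

### E. Example: Two tensors with the same turning angle distribution

Let $d=2N$ with an integer $N\ge4$, and let $0<q<1$. For $j=1,2$, let $\Sigma_j$ have the eigenvalues

$$
q^k,\qquad k\in\{0,1,\dots,N\}\setminus\{j\},
$$

each with multiplicity two. The two spectra differ but have the same largest eigenvalue, so the shapes differ. We omit the determinant normalization here, as it does not affect $J$.

For integer $s\ge0$, the value $h(s)$ is the coefficient of $u^s$ in $\langle e^{uQ}\rangle$. For the full progression $1,q,\dots,q^N$, this generating function is $\prod_{k=0}^N(1-q^ku)^{-1}$. The $q$-binomial theorem gives its coefficients as

$$
h_0(s)=\prod_{k=1}^N\frac{1-q^{s+k}}{1-q^k}.
$$

Removing $q^j$ multiplies the generating function by $1-q^ju$. Hence $h_j(s)=h_0(s)-q^jh_0(s-1)$, that is,

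$$
h_j(s)=\frac{1+b_jq^s}{1+b_j}\prod_{k=1}^{N-1}\frac{1-q^{s+k}}{1-q^k},\qquad b_j=\frac{q^j-q^N}{1-q^j}. \tag{20}
$$

By eq. (18), both sides are polynomials in $q^s$. The identity therefore extends from positive integers to all $s$.

The quantity $(1+bq^s)(1+bq^{-s})/(1+b)^2$ is unchanged under $b\mapsto1/b$. This is the familiar reflection of zeros in phase retrieval [10, 11]. It follows that the two tensors have the same $J$ whenever $b_1b_2=1$. Now

$$
b_1b_2\to0\quad(q\to0),\qquad b_1b_2\to\frac{(N-1)(N-2)}2>1\quad(q\to1).
$$

By continuity, a suitable $q$ exists. Together with (e), this proves part 2 of the Theorem.

In dimension eight the solution is explicit. Here

$$
b_1b_2-1=q^5+q^4+q^3-1=(q^2+1)(q^3+q^2-1).
$$

Let $q\approx0.755$ be the real root of $q^3+q^2=1$, the reciprocal of the plastic number. Then the tensors

$$
\operatorname{diag}(1,1,q^2,q^2,q^3,q^3,q^4,q^4)\qquad\text{and}\qquad
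\operatorname{diag}(1,1,q,q,q^3,q^3,q^4,q^4) \tag{21}
$$

give the same turning angle distribution for every $H$.

## V. Two consecutive turning angles

Kotlarski [9] showed that two ratios with a common denominator can identify a distribution when one ratio cannot. A similar effect occurs for two angles that share a step. The idea is that conditioning on a small $\phi_1$ weights the shared step by $|X_1|^d$, which shifts the argument of one factor of $J$.

By (e), the marginal law of $\phi_1$ already gives $d$, $H$ and $J$. The matrix $[\gamma(j-k)]_{j,k=0}^2$ is positive definite, because fractional Gaussian noise has an almost everywhere positive spectral density. Gaussian regression therefore gives

$$
X_2=\alpha_0X_0+\alpha_1X_1+\sigma X',
$$

where $X'\sim\mathcal N(0,\Sigma)$ is independent of $(X_0,X_1)$. The constants $\alpha_0,\alpha_1$ and $\sigma>0$ depend only on $H$. With $c=\cos\theta_H$, the density of $(X_0,X_1)$ at $(y,x)$ is

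$$
(2\pi\sin\theta_H)^{-d}\exp\left[-\frac{y^T\Sigma^{-1}y-2c\,y^T\Sigma^{-1}x+x^T\Sigma^{-1}x}{2(1-c^2)}\right].
$$

For $\varepsilon<\pi/2$, the event $\phi_1<\varepsilon$ is parametrized by

$$
y=\xi(x+|x|v),\qquad\xi>0,\quad v\perp x,\quad|v|<\tan\varepsilon,\qquad dy=\xi^{d-1}|x|^d\,d\xi\,dv .
$$

Let $\Omega_\varepsilon$ be the volume of the $(d-1)$-dimensional ball of radius $\tan\varepsilon$, and let $g$ be continuous on $[0,\pi]$. In these coordinates, the integrand of $\langle g(\phi_2)\mathbf 1_{\phi_1<\varepsilon}\rangle$ is bounded, uniformly in $v$, by

$$
C\,\xi^{d-1}|x|^de^{-C'(1+\xi^2)|x|^2},\qquad C'>0.
$$

This bound is integrable in $(\xi,x)$, since its integral over $x$ is proportional to $\xi^{d-1}(1+\xi^2)^{-d}$. After division by $\Omega_\varepsilon$, dominated convergence allows us to set $v=0$ in the limit $\varepsilon\to0$.

At $v=0$, the exponent of the density is $-\ell(\xi)^2x^T\Sigma^{-1}x/2$, where $\ell(\xi)^2=(1-2c\xi+\xi^2)/(1-c^2)$. Substitute $x=X/\ell(\xi)$. The step $X_2$ then becomes a positive multiple of $X\cos\vartheta(\xi)+X'\sin\vartheta(\xi)$, where

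$$
\cot\vartheta(\xi)=\frac{\alpha_0\xi+\alpha_1}{\sigma\,\ell(\xi)} .
$$

We obtain

$$
\lim_{\varepsilon\to0}\frac{\langle g(\phi_2)\mathbf 1_{\phi_1<\varepsilon}\rangle}{\Omega_\varepsilon}
=\frac{1}{(2\pi)^N\sin^d\theta_H}\int_0^\infty\frac{\xi^{d-1}}{\ell(\xi)^{2d}}\,\big\langle|X|^d\,g\big(\phi(\vartheta(\xi))\big)\big\rangle\,d\xi . \tag{22}
$$

The right side is the integral of $g$ against a finite measure. Since $g$ is an arbitrary continuous function, the joint law of $(\phi_1,\phi_2)$ determines this measure. It thus determines the integral of $f_{\nu,N}$ against it, for $N<\nu<3N$. By eq. (7), that integral is a known constant times

$$
\langle S^NV^\nu\rangle\int_0^\infty\frac{\xi^{d-1}}{\ell(\xi)^{2d}}\,f_{\nu,N}(\vartheta(\xi))\,d\xi .
$$

The last integral depends only on $\nu$, $d$ and $H$. It is positive and finite, because $\cot\vartheta(\xi)$ is bounded. Hence $\langle S^NV^\nu\rangle$ is determined, and by (d) so is $\mu_N$.

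For imaginary $s$, the measure $\mu_N$ in turn determines

$$
\langle S^NV^{-N}Z^s\rangle=\langle|X|^dZ^s\rangle=2^N\langle Q^{N+s}\rangle\langle Q^{-s}\rangle .
$$

By eq. (2) and analytic continuation, we know $P(N+s)P(-s)$ for all $s$. Division by $J(s)$ gives $P(N+s)/P(s)$ on the real axis. Starting from $P(0)=1$, we recover every $P(kN)$, and (a) gives the eigenvalues. This proves part 3 of the Theorem.

## VI. Conclusions

We have determined how much of the model can be recovered from the turning angles of BM and FBM with dependent components. The mean angle gives the Hurst exponent, whatever the anisotropy. The distribution of one angle gives the shape of every diffusion tensor precisely when the dimension is odd or at most six. This covers three-dimensional particle tracking. In the remaining dimensions, ambiguity does occur, but only for tensors whose eigenvalues all have even multiplicity. Two consecutive angles always suffice.

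The one-angle results use only the covariance of two successive steps. They therefore hold for any centered stationary Gaussian steps with covariance $\gamma(j-k)\Sigma$, $\gamma(0)=1$ and $|\gamma(1)|<1$, with $\gamma(1)$ recovered in place of $H$. All results remain valid when trajectories are randomly rotated or individual steps are multiplied by positive random factors, since neither operation changes the angles.

The Theorem concerns exact distributions and gives no bound on the sample size needed to distinguish nearby shapes. Future work could provide such bounds and classify all the exceptional spectra in even dimensions. Another direction is to include localization noise or unequal Hurst exponents, which in general destroy the product form of eq. (1).

## References

1. S. Burov et al., "Distribution of directional change as a signature of complex dynamics," Proc. Natl. Acad. Sci. USA **110**, 19689 (2013).
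2. S. Sadegh, J. L. Higgins, P. C. Mannion, M. M. Tamkun, and D. Krapf, "Plasma membrane is compartmentalized by a self-similar cortical actin meshwork," Phys. Rev. X **7**, 011031 (2017).
3. W. J. T. Bos, B. Kadoch, and K. Schneider, "Angular statistics of Lagrangian trajectories in turbulence," Phys. Rev. Lett. **114**, 214502 (2015).
4. M. Balcerek, A. Pacheco-Pozo, A. Wyłomańska, K. Burnecki, and D. Krapf, "Two-dimensional Brownian motion with dependent components: turning angle analysis," arXiv:2407.06374.
5. M. Balcerek, A. Pacheco-Pozo, A. Wyłomańska, and D. Krapf, "Turning angle analysis reveals hidden anisotropies in intracellular transport," arXiv:2608.07975.
6. P. A. Ernst, L. C. G. Rogers, and Q. Zhou, "Yule's 'nonsense correlation': moments and density," Bernoulli **31** (2025).
7. U. Pillai, "Exact laws of Yule's nonsense correlation for two and three random walks," arXiv:2612.27038.
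8. R. G. Laha, "On a problem connected with Beta and Gamma distributions," Trans. Amer. Math. Soc. **113**, 287 (1964).
9. I. Kotlarski, "On characterizing the gamma and the normal distribution," Pacific J. Math. **20**, 69 (1967).
10. A. Walther, "The question of phase retrieval in optics," Optica Acta **10**, 41 (1963).
11. J. Rosenblatt and P. D. Seymour, "The structure of homometric sets," SIAM J. Algebraic Discrete Methods **3**, 343 (1982).
12. B. C. Carlson, *Special Functions of Applied Mathematics* (Academic Press, 1977).
13. S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).
14. H. E. Daniels and M. G. Kendall, "Short proof of Miss Harley's theorem on the correlation coefficient," Biometrika **45**, 571 (1958).
15. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 4.
16. G. H. Hardy, *Divergent Series* (Oxford University Press, 1949), Chap. VIII.
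17. E. C. Titchmarsh, *The Theory of Functions*, 2nd ed. (Oxford University Press, 1939), Chaps. V and VIII.
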